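\documentclass[10pt]{amsart}

\usepackage[english]{babel}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\sub}{\subseteq}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\def\epsilon{\varepsilon}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newtheorem{fact}[theo]{Fact}

\numberwithin{equation}{section}

\title[Centered families of convex sets and property (K)]{Centered families of convex sets and sums of Banach spaces with property (K)}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{46B26, 46B50}

\keywords{Property (K), convex block subsequence, Mackey topology, pseudo-intersection number}

\begin{document}

\begin{abstract}
Property~(K) of a Banach space~$X$ means that $w^*$-convergence of a sequence in~$X^*$ can always be
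improved to Mackey convergence by taking convex blocks. Avil\'{e}s and Rodr\'{i}guez showed that the $\ell^1$-sum of
fewer than~$\mathfrak{p}$ spaces with property~(K) again has this property. We give a short proof of their theorem,
in which one use of Zorn's lemma and one use of the definition of~$\mathfrak{p}$ replace the Haydon-Levy-Odell
lemma and its transfinite iteration. Their theorem on arbitrary $\ell^p$-sums, $1<p<\infty$, is obtained as a corollary.
\end{abstract}

\maketitle

\section{Introduction}

Mazur's theorem turns weak convergence into norm convergence, at the price of replacing a sequence $(s_n)$ by a
{\em convex block subsequence}, that is, by a sequence of vectors
$$
	t_k\in {\rm co}\{s_n: \, n\in I_k\},
$$
where $I_1,I_2,\dots$ are finite subsets of~$\N$, each lying entirely to the left of the next one.
For the $w^*$-topology on the dual of a Banach space~$X$, the natural substitute for the norm topology is the Mackey topology
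$\mu(X^*,X)$, given by the seminorms $x^*\mapsto\sup_{x\in L}|x^*(x)|$ with $L\sub X$ weakly compact.
The analogue of Mazur's theorem holds for some spaces, such as $L^1[0,1]$ and~$\ell^\infty$, and fails for others, such as~$c_0$.

\begin{defi}\label{defi:K}
We say that a Banach space~$X$ has {\em property~(K)} when from each $w^*$-convergent sequence in~$X^*$
one can extract a $\mu(X^*,X)$-convergent convex block subsequence.
\end{defi}

This notion is due to Kwapie\'{n} and appeared in a paper of Kalton and Pe\l czy\'{n}ski~\cite{kal-pel};
see \cite{che-kan-rua,kan-kak,rod} for more recent work. Its behavior under $\ell^1$-sums depends on the number of summands:
\begin{itemize}
\item It can be lost with $\mathfrak{c}$ summands, by an example of Pe\l czy\'{n}ski (see \cite[Example~4.I]{fig-alt}),
and already with $\mathfrak{b}$ summands~\cite{fra-ple}.
\item Frankiewicz and Plebanek~\cite{fra-ple} established it for $\ell^1$-sums of fewer than~$\mathfrak{p}$ spaces, each of which is
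a Grothendieck space or the $L^1$-space of a finite measure.
\item Avil\'{e}s and Rodr\'{i}guez \cite[Theorem~2.14]{avi-rod} established it for $\ell^1$-sums of fewer than~$\mathfrak{p}$
arbitrary spaces with property~(K).
\end{itemize}

The aim of this note is to give a simpler proof of the last result (Theorem~\ref{theo:l1sums}). The argument
of~\cite{avi-rod}, which is the only earlier one we know, first reduces the problem to linearly independent sequences.
It then builds a transfinite chain of sequences, each of them eventually a convex block subsequence of all its predecessors.
A variant of a diagonal lemma of Haydon, Levy and Odell \cite[2A]{hay-lev} is quoted to continue the chain, and again to
conclude. Here no sequence is asked to be a block subsequence of all the others. We only ask that the convex hulls
of their tails form a centered family on a fixed countable set. This condition involves finitely many sets at a time, so
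a maximal family exists for trivial reasons, and the definition of~$\mathfrak{p}$ is applied just once, to that family.
Neither the diagonal lemma nor linear independence is needed.

Diagonalizing rational convex combinations below~$\mathfrak{p}$ is an idea of~\cite{hay-lev}. Krupski and Plebanek
\cite[Section~5]{kru-ple} applied the definition of~$\mathfrak{p}$ directly to the closed convex hulls of the tails of one sequence,
together with a small neighborhood basis of a point. In our setting no such basis is available, and the maximal family takes its place.

We also obtain short proofs of two other theorems of~\cite{avi-rod}. The one on $\ell^p$-sums follows from the countable case of
Theorem~\ref{theo:l1sums} by a factorization (Corollary~\ref{cor:lpsums}), and the one on
strongly generated spaces needs no maximality argument (Theorem~\ref{theo:SG}).
No result of the papers cited above is used in the proofs. We rely only on textbook theorems, for which see~\cite{fab}.

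\subsection*{Terminology}

Scalars are real and $B_X$ is the closed unit ball of~$X$. The $i$th coordinate of a vector~$x$ in a direct sum is written~$x(i)$.
For $1\leq p<\infty$, the dual of $(\bigoplus_{i\in I}X_i)_{\ell^p}$ is identified with $(\bigoplus_{i\in I}X_i^*)_{\ell^q}$,
where $q$ is conjugate to~$p$.

By subtracting the limit, property~(K) amounts to saying that $w^*$-null sequences have Mackey null convex block subsequences.
These can be taken with rational coefficients, since moving the $k$th block by less than $1/k$ in norm does not affect Mackey convergence.

A sequence is {\em eventually in} a set if all its terms from some index on belong to that set.
The {\em convex tails} of a sequence $s=(s_k)$ in a linear space are the sets ${\rm co}\{s_k:k\geq n\}$, $n\in\N$.
If a sequence~$t$ is eventually in each convex tail of~$s$, then:
\begin{enumerate}
\item[(a)] $t$ is null in every locally convex topology (Hausdorff or not) in which $s$ is null, because
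each convex neighborhood of~$0$ contains a convex tail of~$s$.
\item[(b)] Some subsequence of~$t$ is a convex block subsequence of~$s$. Indeed, having picked terms of~$t$ which involve only
$s_1,\dots,s_m$, pick a later one in ${\rm co}\{s_k:k>m\}$.
\end{enumerate}

The uncountable cardinal $\mathfrak{p}$ (see~\cite{fre}) is the largest one for which the following holds: given fewer than~$\mathfrak{p}$ subsets
of a countably infinite set, any finitely many of which have infinite intersection, some infinite subset is contained in each of them up to
finitely many points. A non-empty family of sets is {\em centered on} a set~$D$ if any finitely many of its members have a common point in~$D$.

\section{Results}\label{section:Results}

\begin{theo}[Avil\'{e}s-Rodr\'{i}guez]\label{theo:l1sums}
Suppose that $|I|<\mathfrak{p}$ and that $X_i$ is a Banach space with property~(K) for each $i\in I$. Then
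$X:=(\bigoplus_{i\in I}X_i)_{\ell^1}$ has property~(K).
\end{theo}

Two standard observations precede the proof. The first one rephrases the definition of~$\mathfrak{p}$.

\begin{lem}\label{lem:p}
If a family $\cC$ of fewer than~$\mathfrak{p}$ sets is centered on a countable set~$D$, then
some sequence in~$D$ is eventually in each member of~$\cC$.
\end{lem}
\begin{proof}
Any finitely many of the sets $(C\cap D)\times\N$, $C\in\cC$, have infinite intersection. So there is an infinite set $A\sub D\times\N$
contained in each of them up to finitely many points. List $A$ without repetitions and take first coordinates.
\end{proof}

The second one is a known consequence of Schur's theorem (see \cite[Lemma~4.1]{rod}; cf. \cite[Fact~2.13]{avi-rod}).
We include the usual argument for completeness.

\begin{fact}\label{fact:Schur}
Let $X$ be the $\ell^1$-sum of any family $\{X_i\}_{i\in I}$ of Banach spaces. A bounded sequence $(t_k)$ in~$X^*$ is Mackey null provided that
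$(t_k(i))_k$ is Mackey null in~$X_i^*$ for each $i\in I$.
\end{fact}
\begin{proof}
Given a weakly compact set $L\sub X$ and $\epsilon>0$, there is a finite set $F\sub I$ with
$\sum_{i\notin F}\|x(i)\|\leq\epsilon$ for all $x\in L$. Otherwise, we could choose inductively $x_n\in L$ and
pairwise disjoint finite sets $F_n\sub I$ with $\sum_{i\in F_n}\|x_n(i)\|>\epsilon$, and then $f_n\in B_{X^*}$ supported on~$F_n$
with $f_n(x_n)>\epsilon$. The contraction $x\mapsto(f_n(x))_n$ from~$X$ to~$\ell^1$ maps $L$ onto a weakly compact set, which is
norm compact by Schur's theorem. Thus $f_n\to0$ uniformly on~$L$, a contradiction.

For such an~$F$ we have
$$
	\sup_{x\in L}|t_k(x)|\leq\sum_{i\in F}\,\sup_{x\in L}|\langle t_k(i),x(i)\rangle|+\epsilon\|t_k\|.
$$
The finite sum tends to~$0$, since each set $\{x(i):x\in L\}$ is weakly compact. As $\epsilon$ is arbitrary, $t_k\to 0$ uniformly on~$L$.
\end{proof}

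\begin{proof}[Proof of Theorem~\ref{theo:l1sums}]
Fix a $w^*$-null sequence $(x_n^*)$ in~$X^*$. The set $D$ of rational convex combinations of its terms is countable and bounded.
Call a sequence $(s_k)$ in~$X^*$ {\em null at~$i$} if $(s_k(i))_k$ is Mackey null in~$X_i^*$. Call a family
$(s^i)_{i\in J}$ of sequences in~$X^*$, indexed by a set $J\sub I$, {\em admissible} if:
\begin{itemize}
\item $s^i$ is null at~$i$ for each $i\in J$;
\item the convex tails of~$(x_n^*)$ and of all the $s^i$ form a family centered on~$D$.
\end{itemize}
The empty family is admissible, and so is the union of any chain of admissible families (ordered by extension).
By Zorn's lemma there is a maximal admissible family $(s^i)_{i\in J}$. Let $\cC$ be the corresponding family of convex tails,
including those of~$(x_n^*)$. Since $|\cC|\leq\max\{|I|,\omega\}<\mathfrak{p}$, Lemma~\ref{lem:p} gives a sequence $t=(t_k)$ in~$D$ which is eventually
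in each member of~$\cC$. By~(a), $t$ is $w^*$-null and it is null at every $i\in J$.

{\em We claim that $J=I$.} Suppose that $j\in I\setminus J$. Property~(K) of~$X_j$, applied to the $w^*$-null sequence $(t_k(j))_k$,
provides a convex block subsequence $s^j$ of~$t$, with rational coefficients, which is null at~$j$. The sequence $s^j$ lies in~$D$.
It is eventually in each member of~$\cC$, because $t$ is and these sets are convex. It is also eventually in each of its own convex tails.
Hence any finitely many of all these sets contain a common term of~$s^j$. So $(s^i)_{i\in J\cup\{j\}}$ is admissible, contrary to maximality.

Therefore $t$ is null at every $i\in I$, and so it is Mackey null by Fact~\ref{fact:Schur}. By~(b), one of its subsequences
is a convex block subsequence of~$(x_n^*)$.
\end{proof}

We turn to \cite[Theorem~2.15]{avi-rod}. The use of Mazur's theorem on the sequence of coordinate norms is borrowed from the original proof.
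The estimates which follow it there are replaced by a factorization through an $\ell^1$-sum.

\begin{cor}[Avil\'{e}s-Rodr\'{i}guez]\label{cor:lpsums}
Let $1<p<\infty$ and let $I$ be any set. If $X_i$ is a Banach space with property~(K) for each $i\in I$, then
$X:=(\bigoplus_{i\in I}X_i)_{\ell^p}$ has property~(K).
\end{cor}
\begin{proof}
Fix a $w^*$-null sequence $(x_n^*)$ in~$X^*$. The vectors $z_n:=(\|x_n^*(i)\|)_{i\in I}$ are bounded in~$\ell^q(I)$.
By reflexivity and Mazur's theorem, there are $z\in\ell^q(I)$ and a convex block subsequence $(u_k)$ of~$(z_n)$ with $\|u_k-z\|\leq2^{-k}$.
Let $(y_k^*)$ be the convex block subsequence of~$(x_n^*)$ with the same coefficients, and put $h:=|z|+\sum_k|u_k-z|\in\ell^q(I)$. Then
$$
	\|y_k^*(i)\|\leq u_k(i)\leq h(i)\quad\mbox{for all }i\in I\mbox{ and }k\in\N.
$$
The set $J:=\{i\in I:h(i)>0\}$ is countable, so $Y:=(\bigoplus_{i\in J}X_i)_{\ell^1}$ has property~(K) by Theorem~\ref{theo:l1sums}.
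By H\"{o}lder's inequality, $Tx:=(h(i)x(i))_{i\in J}$ defines a bounded operator $T:X\to Y$, and
$$
	y_k^*=T^*v_k^*,\quad\mbox{where }v_k^*:=(y_k^*(i)/h(i))_{i\in J}\in B_{Y^*}.
$$
Being bounded and coordinatewise $w^*$-null, $(v_k^*)$ is $w^*$-null, so it has a Mackey null convex block subsequence. The image of the latter
under~$T^*$ is a convex block subsequence of~$(y_k^*)$, hence of~$(x_n^*)$. It is Mackey null because $T$ carries weakly compact sets
to weakly compact sets.
\end{proof}

Finally, we prove \cite[Theorem~2.7]{avi-rod}. Here the centered family can be written down at the outset, as in \cite[Lemma~5.2]{kru-ple}.

\begin{theo}[Avil\'{e}s-Rodr\'{i}guez]\label{theo:SG}
Let $\cG$ be a family of fewer than~$\mathfrak{p}$ weakly compact subsets of a Banach space~$X$. Suppose that, for each $\epsilon>0$, each weakly compact
subset of~$X$ is contained in $G+\epsilon B_X$ for some $G\in\cG$. Then $X$ has property~(K).
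\end{theo}
\begin{proof}
Fix a $w^*$-null sequence $(x_n^*)$ in~$X^*$ and let $D$ be its rational convex hull. Let $\cC$ consist of the convex tails of~$(x_n^*)$ and
the Mackey open sets
$$
	\Big\{x^*\in X^*:\,\sup_{x\in G}|x^*(x)|<\frac{1}{m}\Big\},\quad G\in\cG,\ m\in\N.
$$
If $C$ is a convex tail of~$(x_n^*)$, then $0$ lies in the $w^*$-closure of~$C$, which is its Mackey closure by the Mackey-Arens theorem.
As $C\cap D$ is norm dense in~$C$, it meets every Mackey neighborhood of~$0$. Since the convex tails decrease, $\cC$ is centered on~$D$.
The sequence given by Lemma~\ref{lem:p} is bounded and tends to~$0$ uniformly on each $G\in\cG$, so it is Mackey null by the assumption on~$\cG$.
Now apply~(b).
\end{proof}

These arguments do not change the bound on the number of summands in Theorem~\ref{theo:l1sums}. In particular, they do not answer
the question, raised in~\cite{avi-rod}, of which cardinal between $\mathfrak{p}$ and~$\mathfrak{b}$ is the best possible one there.

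\end{document}
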